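\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\Hsc}{H^{\mathrm{sc}}}
\newcommand{\Tsc}{T^{\mathrm{sc}}}
\newcommand{\hTsc}{\hat{T}^{\mathrm{sc}}}
\newcommand{\fh}{\mathfrak{h}}
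\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Descent and \'etale Brauer-Manin obstructions]
{A direct comparison of the descent obstruction and the \'etale Brauer-Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao, Demarche and Xu that the descent set and the \'etale Brauer-Manin set of a smooth quasi-projective variety over a number field are equal. One inclusion comes from a single auxiliary torsor. The other comes from Tate-Nakayama duality for a single torus, without non-abelian $H^2$, open descent theory or any previously known case of the comparison.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \'etale Brauer-Manin obstruction originates in Skorobogatov's paper \cite{Sk99}, and descent under non-commutative linear groups in the work of Harari and Skorobogatov \cite{HS02}. Harari \cite{H} showed that descent under connected groups is controlled by the Brauer group. Answering a question of Poonen \cite{P10}, Demarche \cite{D09} and Skorobogatov \cite{Sk09}, building on Stoll \cite{St}, proved that the two obstructions agree for smooth projective varieties. Cao, Demarche and Xu \cite{CDX} extended this to quasi-projective varieties. The purpose of this paper is to give a simpler proof of their theorem.

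Let $k$ be a number field with ring of adeles $\A_k$, and let $X$ be a variety over $k$, that is, a separated $k$-scheme of finite type. We write $X(\A_k)^{\Br}$ for the set of adelic points $(x_v)$ with $\sum_v\inv_v b(x_v)=0$ for every $b\in\Br(X)=H^2_{\et}(X,\Gm)$. If $f:Y\to X$ is a torsor under a linear algebraic group $G$ and $P$ is a $k$-torsor under $G$, the twist of $f$ by $P$ is $f_P:Y^P=\Isom_G(P_X,Y)\to X$. Put
$$X(\A_k)^f=\{(x_v)\in X(\A_k):\ \text{some $k$-torsor $P$ satisfies } P_{k_v}\cong Y_{x_v}\text{ for all } v\}.$$
This set equals $\bigcup_P f_P(Y^P(\A_k))$ (see Remark \ref{twodef}). The two sets to be compared are
$$X(\A_k)^{\desc}=\bigcap_{f}X(\A_k)^f \qquad\text{and}\qquad X(\A_k)^{\et,\Br}=\bigcap_{f}\bigcup_P f_P\big(Y^P(\A_k)^{\Br}\big),$$
the first intersection being over torsors under linear groups, and the second over torsors under finite groups.

\begin{thm}\label{main} {\rm (Theorem \ref{first} and Corollary \ref{second})}
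For every smooth quasi-projective variety $X$ over a number field $k$, one has
$$X(\A_k)^{\desc}=X(\A_k)^{\et,\Br}.$$
The inclusion $\supseteq$ holds for every variety over $k$.
\end{thm}

For geometrically integral $X$, the equality is \cite[Theorem 1.5]{CDX}. There the inclusion $\subseteq$ is obtained as in \cite{Sk09}: one first shows that points of the descent set lift to the descent set of a twist of any finite torsor. This needs Stoll's compatible choice of twists and the closedness of the sets $X(\A_k)^f$. We avoid that statement. By applying compactness at the outset, we need the descent condition for only one torsor.

The harder inclusion $\supseteq$ is an immediate consequence of the following result.

\begin{thm}\label{intkey} {\rm (Theorem \ref{key})}
Let $f:Y\to Z$ be a torsor under a linear algebraic group $G$, where $Z$ is a variety over a number field $k$. If $Y$ admits a $G$-equivariant morphism to a $k$-torsor under $G/G^0$, then $Z(\A_k)^{\Br}\subseteq Z(\A_k)^f$.
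\end{thm}

For smooth geometrically integral $Z$, this is implicit in \cite{D09} and \cite[\S 7]{CDX}, where it takes two stages. The $k$-torsor under $G/G^0$ is first lifted to $G$, using Borovoi's criterion for neutrality in non-abelian $H^2$ \cite{B93}, the descent theory of \cite{HS13} and an equivalence of gerbes. Then Harari's theorem \cite{H} is applied to a twist of $G^0$. A second route, taken in \cite{DLMW} for classifying stacks away from the archimedean places, is to quote strong approximation for homogeneous spaces with connected stabilizers \cite{BD}; see also \cite{Dem}. Both routes depend on the arithmetic of general semi-simple groups over local and global fields.

Our proof has one stage. We choose a regular semi-simple orbit in the Lie algebra, and this reduces all the fibres $Y_{z_v}$ simultaneously to a $k$-torus $T$. Their failure to be global is then measured by a linear form on $H^1(k,\hat T)$. The Brauer-Manin condition kills this form on the classes that vanish on the simply connected cover, and the rest is corrected inside forms of $\mathrm{SL}_2$. The arithmetic used is class field theory and the theorems of Hermite, Hilbert, Chebotarev and Lang-Weil. We need neither the Hasse principle nor strong approximation for simply connected groups. Kneser's local vanishing theorem is replaced by the surjectivity of the reduced norm of a $p$-adic quaternion algebra. Harari's theorem comes out as the case $G=G^0$.

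Several of the ideas are borrowed. The group in \S\ref{cI} is a variant of the wreath product used in \cite{Sk09}. The cocycle $e$ in \S\ref{alg} is Springer's \cite{Sp}, and the construction of Brauer classes is a cochain form of Borovoi's abelianization \cite{B98}. Approximating local maximal tori by a global one is a method of Harder (see \cite{BH}), and tori whose Galois group contains the Weyl group are the generic tori of \cite{PrR}. Obstructions with values in the adele classes of a maximal torus appear in the work of Langlands and Kottwitz (see \cite{K86}). Our contribution is the direct proof obtained by combining them.

Throughout, torsors are left torsors and linear algebraic groups need not be connected. For such a group $G$, we write $H=G^0$ and $F=G/H$. If $H$ is reductive, $\rho:\Hsc\to H$ denotes the simply connected cover of its derived group. Conjugation lifts to an action $(g,s)\mapsto{}^gs$ of $G$ on $\Hsc$, and ${}^{\rho(s)}s'=ss's^{-1}$. The character group of a torus $T$ is $\hat T$. Cochains with commutative coefficients are written additively.

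We construct the Brauer classes in \S\ref{alg} and choose the torus in \S\ref{tori}. The two inclusions of Theorem \ref{main} are proved in \S\ref{cI} and \S\ref{cII}.

\section{Brauer classes attached to a torsor}\label{alg}

Here $k$ may be any field of characteristic zero. Let $G$ be a linear algebraic group over $k$ with $H$ reductive, and let $P$ be a $k$-torsor under $F$. Let $Y\to Z$ be a torsor under $G$ over a variety $Z$, with a $G$-equivariant morphism $Y\to P$.

\begin{definition}
A \emph{toral space} is a homogeneous space $V$ of $G$ over $k$, with a $G$-equivariant morphism $V\to P$, whose geometric stabilizers are maximal tori of $H$.
\end{definition}

Fix a toral space $V$, and write $G_a$ for the stabilizer of a point $a$. The group $H$ acts transitively on the geometric fibres of $V\to P$. So does $\Hsc$, because $H=\rho(\Hsc)\,G_a$.

As $G_a$ is commutative, the isomorphism $G_a\to G_{a'}$ given by conjugation by an element carrying $a$ to $a'$ does not depend on that element. Hence the groups $G_a$ descend to a $k$-torus $T$. In the same way, the maximal tori $\rho^{-1}(G_a)$ of $\Hsc$ descend to a $k$-torus $\Tsc$, with a morphism $\rho:\Tsc\to T$. By construction,
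\begin{equation}\label{conj}
\text{any $g\in G$, acting from $G_a$ to $G_{ga}$, induces the identity of $T$, and likewise of $\Tsc$.}
\end{equation}
In particular, $T$ has well-defined roots, coroots and Weyl group over $\bar k$.

Choose a finite Galois extension $L/k$, with group $\Delta$, that splits $T$, and a point $a\in V(L)$. Let $E_\bullet$ be the simplicial scheme with $E_i=\Spec L^{\otimes(i+1)}$. For a $k$-algebra $R$, the \v{C}ech complex $T(E_\bullet\times_kR)$ is the standard cochain complex of $\Delta$ with values in $T(L\otimes_kR)$. We use \v{C}ech notation: subscripts denote pull-back to the indicated face of a simplex. For example, $(dt)_{012}=t_{12}-t_{02}+t_{01}$ and $(\chi\cup t)_{012}=\chi_{01}(t_{12})$ for $1$-cochains $t$ and $\chi$ with values in $T$ and $\hat T$.

Let $U_\bullet$ be a simplicial scheme over $E_\bullet$. We identify $T(U_i)$ with the stabilizer of $a_0$ in $G(U_i)$, and $\Tsc(U_i)$ with its preimage in $\Hsc(U_i)$. Call $n\in G(U_1)$ \emph{adapted} if $a_0=n_{01}a_1$, and in that case put
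$$\delta(n)=n_{01}n_{12}n_{02}^{-1}\in T(U_2).$$

\begin{lem}\label{delta}
If $n$ is adapted, then $\delta(n)$ is a $2$-cocycle, and $\delta(tn)=dt+\delta(n)$ for $t\in T(U_1)$.
\end{lem}

\begin{proof}
Write $\delta=\delta(n)$. The two ways of bracketing $n_{01}n_{12}n_{23}$ give
\begin{equation}\label{assoc}
\delta_{012}\,\delta_{023}=(n_{01}\delta_{123}n_{01}^{-1})\,\delta_{013}.
\end{equation}
Moreover, $\delta(tn)=t_{01}\,(n_{01}t_{12}n_{01}^{-1})\,\delta\,t_{02}^{-1}$. Both assertions now follow from \eqref{conj}.
\end{proof}

The elements carrying $a_1$ to $a_0$ form a torsor under a split torus over $E_1$, which is trivial by Hilbert 90. So we can fix an adapted $g\in G(E_1)$. Put $e=\delta(g)\in Z^2(\Delta,T(L))$. On any $U_\bullet$, the adapted elements are the $tg$ with $t\in T(U_1)$.

\begin{definition}
Let $R$ be a $k$-algebra and $z\in Z(R)$. An \emph{adapted lift} of $z$ is a point $y\in Y(L\otimes_kR)$ above $z$, with the same image in $P$ as $a$, such that the cocycle $c\in G(E_1\times_kR)$ defined by $y_0=c_{01}y_1$ is adapted.
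\end{definition}

The cocycle $c$ of an adapted lift represents the torsor $Y_z$. By Lemma \ref{delta}, it has the form
\begin{equation}\label{u}
c=ug,\qquad u\in C^1(\Delta,T(L\otimes_kR)),\qquad du=-e.
\end{equation}

\begin{prop}\label{brauer}
Let $\chi\in Z^1(\Delta,\hat T)$. Suppose that $\rho^*\chi=d\lambda$ and $\chi\cup e=dh$, with $\lambda\in\hTsc$ and $h\in C^2(\Delta,L^\times)$. Then there is $b\in\Br(Z)$ with the following property. If $K/k$ is a field extension and $z\in Z(K)$ has an adapted lift with cocycle $ug$, then
$$b(z)=[\chi\cup u-h]\in\Br(K).$$
\end{prop}

\begin{proof}
Let $U_0=Y\times_PE_0$, where $E_0$ maps to $P$ through $a$. It is a torsor under $H$ over $Z_L$, so it is smooth and surjective over $Z$. Let $y:U_0\to Y$ be the projection, and define a cocycle $c\in G(U_0\times_ZU_0)$ by $y_0=c_{01}y_1$. The points $a_0$ and $c_{01}a_1$ have the same image in $P$. Hence the solutions $s\in\Hsc$ of
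$$a_0=\rho(s)\,c_{01}\,a_1$$
form a torsor $U_1\to U_0\times_ZU_0$ under $\Tsc$, which has the section $s=1$ over the diagonal. Let $U_\bullet$ be the coskeleton of $U_1\rightrightarrows U_0$ over $Z$. Thus a point of $U_i$ consists of $i+1$ points of $U_0$ above one point of $Z$, and a solution $s_{jl}$ for each pair $j<l$. This is an fppf hypercovering of $Z$, and it maps to $E_\bullet$.

On $U_1$ the element $n=\rho(s)c$ is adapted, so $n=tg$ with $t\in T(U_1)$. Consider $m=(s,c)$ in $(\Hsc\rtimes G)(U_1)$. Since $c$ is a cocycle, $\omega=m_{01}m_{12}m_{02}^{-1}$ lies in $\Hsc(U_2)$. The homomorphism $(s,c)\mapsto\rho(s)c$ sends $m$ to $n$, so
$$\rho(\omega)=\delta(n)=dt+e.$$
In particular $\omega\in\Tsc(U_2)$. Identity \eqref{assoc} holds with $m,\omega$ in place of $n,\delta$, and conjugation by $m$ on $\Hsc$ is the action of $n$. Therefore $d\omega=0$ by \eqref{conj}. Now put
$$\beta=\lambda\cup\omega+\chi\cup t-h\in\Gm(U_2).$$
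Then $d\beta=\chi\cup\rho(\omega)-\chi\cup dt-\chi\cup e=0$. A cocycle on a hypercovering defines a cohomology class, compatibly with base change and with morphisms of hypercoverings \cite[V.7]{SGA4}. Let $b\in H^2_{\mathrm{fppf}}(Z,\Gm)=\Br(Z)$ be the class of $\beta$.

An adapted lift of $z$, together with the solutions $s_{jl}=1$, defines a simplicial morphism $E_\bullet\times_kK\to U_\bullet$ above $z$. It pulls $\omega$ back to $0$ and $t$ back to $u$, which gives the formula for $b(z)$.
\end{proof}

\section{Reduction to a generic torus}\label{tori}

From now on $k$ is a number field. We begin with a standard lifting property.

\begin{lem}\label{lift}
Let $X'\to X$ be a smooth surjective morphism of varieties with geometrically connected fibres, and let $(x_v)\in X(\A_k)$. Then $x_v$ lifts to $X'(k_v)$ for almost all $v$. If it lifts for all $v$, then $(x_v)$ lifts to $X'(\A_k)$.
\end{lem}

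\begin{proof}
Spread the morphism out to one with the same properties over a ring of $S$-integers. By the Lang-Weil estimates in families \cite[Theorem 7.7.1]{P17}, for almost all $v$ the fibre above the reduction of $x_v$ has a rational point. Hensel's lemma turns it into an integral lift of $x_v$.
\end{proof}

\begin{rem}\label{twodef}
A torsor under a linear group is a torsor under a connected group followed by a finite morphism. Along a finite morphism, any family of local lifts of an adelic point is adelic. Together with Lemma \ref{lift}, this shows that the two descriptions of $X(\A_k)^f$ in \S\ref{intro} agree.
\end{rem}

We use the following results of Chevalley and Kostant (see \cite{Kos}, and \cite[\S 2.4]{K99} for (c)). Let $H$ be a connected reductive group over a field $K$ of characteristic zero, with Lie algebra $\fh$ and adjoint quotient $\kappa:\fh\to\Spec K[\fh]^H$. The \emph{regular locus} of the quotient is the dense open subset where the discriminant does not vanish.
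\begin{enumerate}
\item[(a)] Above the regular locus, $\kappa$ is smooth, and each geometric fibre is a single orbit whose stabilizers are maximal tori.
\item[(b)] Suppose that $H$ has a split maximal torus $T_0$, with Lie algebra $\ft_0$ and Weyl group $W$. Then $K[\fh]^H=K[\ft_0]^W$ is a polynomial ring on homogeneous generators, and above the regular locus $\kappa|_{\ft_0}$ is a connected \'etale Galois covering with group $W$.
\item[(c)] If $H$ is quasi-split, then $\kappa$ has a section over $K$.
\end{enumerate}
We also use Hilbert's irreducibility theorem in the following form \cite[\S\S 3.3--3.5]{Se}. Given a connected finite \'etale covering of a dense open subset $C$ of an affine space over $k$, the points of $C(k)$ with connected fibre are dense in $\prod_{v\in S}C(k_v)$, for any finite set $S$ of places.

\begin{prop}\label{generic}
Let $G$, $P$ and $Y\to Z$ be as in \S\ref{alg}, and let $z=(z_v)\in Z(\A_k)$. There is a toral space $V$ such that

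(1) the image of $\Gal(\bar k/k)$ in $\Aut(\hat T)$ contains the Weyl group;

(2) for any choice of $L$ and $a$ as in \S\ref{alg}, the point $z$ has an adapted lift in $Y(\A_L)$.
\end{prop}

\begin{proof}
Let $\fc=\Spec B$, where $B=k[P\times\fh]^G$. Over any field $K$ where $P$ has a point $p$, restriction to $p\times\fh$ identifies $B\otimes_kK$ with $K[\fh]^H$. By (b), homogeneous lifts of a basis of $B_+/B_+^2$ are algebraically independent generators of the graded algebra $B$. So $\fc$ is an affine space over $k$. The discriminant is $G$-invariant, so the regular locus $C\subseteq\fc$ is defined over $k$. By (a), the fibre of $P\times\fh\to\fc$ at any $\xi\in C(k)$ is an affine toral space. We shall take it for $V$, with $\xi$ chosen as follows.

Twisting $H$ by $Y$ gives a reductive group scheme over $Z$. Let $H_v$ be its fibre at $z_v$. Lemma \ref{lift}, applied to the scheme of Borel subgroups, shows that $H_v$ is quasi-split for $v$ outside a finite set $S$. A $k_v$-point of the Lie algebra $\fh_v$ of $H_v$ is a $G$-equivariant morphism $Y_{z_v}\to\fh$. The resulting morphism
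\begin{equation}\label{local}
Y_{z_v}\to P\times\fh\to\fc
\end{equation}
is $G$-invariant, hence constant. This defines a morphism $\kappa_v:\fh_v\to\fc_{k_v}$, and trivializing $Y_{z_v}$ over $\bar k_v$ shows that it is the adjoint quotient of $H_v$. For $v\notin S$, it is surjective on $k_v$-points by (c). For $v\in S$, its image contains a non-empty open subset of $C(k_v)$, by (a) and the implicit function theorem.

Take a finite extension $K/k$, a point $p\in P(K)$ and a split maximal torus $T_0\subseteq H_K$. Apply Hilbert's theorem to the covering of $C$ induced by $\ft_0\to\fc_K\to\fc$. We get $\xi\in C(k)$ which lies in $\kappa_v(\fh_v(k_v))$ for every $v$, and whose fibre in $\ft_0$ is connected. Let $V$ be the corresponding toral space.

To prove (1), let $\eta\in\ft_0(\bar k)$ lie above $\xi$. The point $(p,\eta)\in V(\bar k)$ has stabilizer $T_0$. Given $w\in W$, the connectedness of the fibre provides $\gamma\in\Gal(\bar k/K)$ with $\gamma\eta=w^{-1}\eta$. Then $\gamma$ acts on $T(\bar k)=T_0(\bar k)$ by $t\mapsto w(\gamma t)$, and so acts on $\hat T$ by $w$.

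To prove (2), let $Z'=G\backslash(Y\times_PV)$, which exists by descent of affine morphisms. It is smooth and surjective over $Z$. Its geometric fibres are those of $V\to P$, so they are connected. The $k_v$-points of $Z'$ above $z_v$ are the equivariant morphisms $Y_{z_v}\to V$ over $P$. By \eqref{local} and the choice of $\xi$, they exist for all $v$. So $z$ lifts to some $z'\in Z'(\A_k)$ by Lemma \ref{lift}. Next, $Y\times_P\{a\}\to Z'_L$ is a torsor under the split torus $T_L$. By Hilbert 90 and Lemma \ref{lift} over $L$, the point $z'$ lifts to an $\A_L$-point $(y,a)$. Since $z'$ is defined over $\A_k$, the points $(y_0,a_0)$ and $(y_1,a_1)$ have the same image in $Z'$. Thus the element of $G$ carrying $y_1$ to $y_0$ also carries $a_1$ to $a_0$, and $y$ is an adapted lift.
\end{proof}

\section{Comparison I, $X(\A_k)^{\desc}\subseteq X(\A_k)^{\et,\Br}$}\label{cI}

We use Gabber's theorem \cite[Theorem 4.2.1]{CTS} in the following form: on a smooth quasi-projective variety, every Brauer class is the class of a torsor under some $\mathrm{PGL}_n$. The variety need not be connected, since one can take a common multiple of the degrees on its components.

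\begin{thm}\label{first}
Let $X$ be a smooth quasi-projective variety over $k$. Then $X(\A_k)^{\desc}\subseteq X(\A_k)^{\et,\Br}$.
\end{thm}

\begin{proof}
Let $(x_v)\in X(\A_k)^{\desc}$, and let $Y\to X$ be a torsor under a finite group $F$. The fibres $Y_{x_v}$ are unramified for almost all $v$. By Hermite's theorem, there are up to isomorphism only finitely many $k$-torsors $P_1,\dots,P_r$ under $F$ which are isomorphic to $Y_{x_v}$ at every place $v$. For a torsor $Q$ under $F$ over any $k$-scheme, put $Q'=\coprod_iQ^{P_i}$.

The lifts of $(x_v)$ to $Y^{P_i}(\A_k)$ form a product of finite sets $\Phi_i=\prod_vY^{P_i}_{x_v}(k_v)$. Suppose that none of these lifts, for any $i$, is orthogonal to $\Br(Y^{P_i})$. The pairing with a given Brauer class is a function on $\Phi_i$ of finitely many coordinates. By compactness, there are $b_1,\dots,b_m\in\Br(Y')=\prod_i\Br(Y^{P_i})$ such that no point of $\bigcup_i\Phi_i$ is orthogonal to all of them. By Gabber's theorem, they are the classes attached to a torsor $N_Y\to Y'$ under a group $M=\prod_{j=1}^m\mathrm{PGL}_{n_j}$.

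Consider, over $k$-schemes, the pairs $(Q,N)$ where $Q$ is a torsor under $F$ and $N\to Q'$ is a torsor under $M$. As $Q'$ is finite \'etale over the base, every pair is \'etale locally isomorphic to the trivial pair $(F,M\times F')$. The automorphism group of the trivial pair is the linear algebraic group
$$G=R_{F'/k}(M)\rtimes F,$$
where $R_{F'/k}$ is Weil restriction. Pairs satisfy effective descent, so they are equivalent to torsors under $G$, compatibly with base change.

Apply the descent condition to the pair $(Y,N_Y)$ over $X$. It gives a pair $(Q,N)$ over $k$ and, for each $v$, an isomorphism $\varphi_v:(Q,N)_{k_v}\to(Y,N_Y)_{x_v}$. In particular there is an isomorphism $P_i\to Q$ for some $i$, that is, a point $q\in Q^{P_i}(k)$. The points $y_v=\varphi_v(q)$ form an element of $\Phi_i$, and the fibre of $N_Y$ at $y_v$ is isomorphic to $N_q\times_kk_v$. So for each $j$ the family $(b_j(y_v))_v$ comes from $\Br(k)$. By the reciprocity law $(y_v)$ is orthogonal to every $b_j$, which is a contradiction.
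\end{proof}

\section{Comparison II, $X(\A_k)^{\et,\Br}\subseteq X(\A_k)^{\desc}$}\label{cII}

We use the vanishing of $H^3(k,\Gm)$ \cite[\S 11.4]{T} and Tate-Nakayama duality \cite[Theorems 6.2 and 6.3]{PR}. The latter says the following. If a $k$-torus $T$ is split by a finite Galois extension $L/k$ with group $\Delta$, the cup product
$$\langle\ ,\ \rangle:\ H^1(\Delta,\hat T)\times H^1\big(\Delta,T(\A_L)/T(L)\big)\to H^2(\Delta,\A_L^\times/L^\times)\hookrightarrow\QZ$$
is a perfect pairing of finite groups. On classes coming from $H^2(\Delta,\A_L^\times)$, the last map is the sum of the local invariants. Likewise, for a torus $T$ over $k_v$, the cup product $H^1(k_v,\hat T)\times H^1(k_v,T)\to\Br(k_v)\subseteq\QZ$ is a perfect pairing of finite groups.

\begin{thm}\label{key}
Let $Z$ be a variety over $k$ and $f:Y\to Z$ a torsor under a linear algebraic group $G$. Suppose that there is a $G$-equivariant morphism from $Y$ to a $k$-torsor $P$ under $F=G/H$. Then $Z(\A_k)^{\Br}\subseteq Z(\A_k)^f$.
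\end{thm}

\begin{proof}
Let $R_u$ be the unipotent radical of $H$. For every field $K\supseteq k$, the map $H^1(K,G)\to H^1(K,G/R_u)$ is bijective. It is surjective because the homomorphism $G\to G/R_u$ splits \cite{Mo}, and injective because the twists of $R_u$ have trivial $H^1$. Replacing $Y$ by $R_u\backslash Y$, we may therefore assume that $H$ is reductive.

Let $z\in Z(\A_k)^{\Br}$. Take $V$ as in Proposition \ref{generic}, and $L$, $a$, $g$, $e$ as in \S\ref{alg}. The finite group $H^1(\Delta,\hat T)=H^1(k,\hat T)$ does not change when $L$ is enlarged. Since $H^3(k,\Gm)=0$, we can enlarge $L$, keeping $a$ and $g$, so that $\chi\cup e$ is a coboundary for every $\chi\in Z^1(\Delta,\hat T)$. Choose an adapted lift of $z$, with cocycle $c=ug$. By \eqref{u}, $du$ has values in $T(L)$, so $u$ defines a class
$$[u]\in H^1\big(\Delta,T(\A_L)/T(L)\big).$$

\medskip
Step 1. \emph{The class $[u]$ is orthogonal to the kernel of $\rho^*:H^1(\Delta,\hat T)\to H^1(\Delta,\hTsc)$.}

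Let $\chi$ represent a class in the kernel, and take $h$ and $b$ as in Proposition \ref{brauer}. The cocycle $\chi\cup u-h$ has values in $\A_L^\times$, and it is congruent to $\chi\cup u$ modulo $L^\times$. Hence
$$\langle[\chi],[u]\rangle=\sum_v\inv_v[\chi\cup u_v-h]=\sum_v\inv_v b(z_v)=0.$$

\medskip
Step 2. \emph{We make $[u]$ vanish by changing $u$ at one place for each simple root.}

Fix a basis of the root system. For each simple root $\alpha$, some $\gamma_\alpha\in\Delta$ acts on $\hat T$ as the reflection in $\alpha$, by Proposition \ref{generic}(1). By Chebotarev's theorem, there is a finite place of $L$ whose decomposition group is generated by $\gamma_\alpha$. Choose these places so that the places $v_\alpha$ of $k$ below them are distinct. As $\gamma_\alpha$ sends the coroot $\alpha^\vee$ to its opposite, the image of $\alpha^\vee$ in $\Tsc$ is a one-dimensional anisotropic subtorus $T_\alpha$ defined over $k_{v_\alpha}$.

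The restriction map
\begin{equation}\label{inj}
H^1(k,\hTsc)\to\prod_\alpha H^1(k_{v_\alpha},\hat T_\alpha)
\end{equation}
is injective. Indeed, for a Galois lattice $\Lambda$ without non-zero invariants, $H^1(\Lambda)$ is naturally the group of invariants of $\Lambda\otimes\QZ$. This applies to $\hTsc$, which has no non-zero invariants under the Weyl group, and to each $\hat T_\alpha$. Moreover, $\hTsc\to\prod_\alpha\hat T_\alpha$ is an isomorphism of abelian groups, because $\Hsc$ is simply connected.

By Step 1 and the injectivity of \eqref{inj}, the linear form $\langle\,\cdot\,,[u]\rangle$ factors through the image of $H^1(k,\hat T)$ in $\prod_\alpha H^1(k_{v_\alpha},\hat T_\alpha)$. Extend it to the whole product. By local duality, there are classes $\theta_\alpha\in H^1(k_{v_\alpha},T_\alpha)$ such that
$$\langle[\chi],[u]\rangle+\sum_\alpha\inv_{v_\alpha}(\rho^*\chi\cup\theta_\alpha)=0\qquad\text{for all }\chi\in Z^1(\Delta,\hat T).$$
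By Hilbert 90, $\theta_\alpha$ is represented by a cocycle with values in $T_\alpha(L\otimes_kk_{v_\alpha})$. Let $\theta\in Z^1(\Delta,\Tsc(\A_L))$ have these components at the places $v_\alpha$, and be zero elsewhere. Global duality gives $[u+\rho(\theta)]=0$, that is,
\begin{equation}\label{global}
u+\rho(\theta)=r+dq\qquad\text{with } r\in C^1(\Delta,T(L)),\quad q\in T(\A_L).
\end{equation}

\medskip
Step 3. \emph{The element $\tau=rg\in G(E_1)$ is a cocycle, and it represents $Y_{z_v}$ at every place $v$.}

By Lemma \ref{delta}, \eqref{global} and \eqref{u}, we have $\delta(\tau)=dr+e=du+e=0$. So $\tau$ defines a $k$-torsor under $G$. By \eqref{conj}, equation \eqref{global} can be rewritten as
$$\rho(\theta_{01})\,c_{01}=q_0^{-1}\,\tau_{01}\,q_1.$$
It remains to see that $\rho(\theta_v)c_v$ is cohomologous to $c_v$. We may assume that $v=v_\alpha$.

Let $\Hsc_v$ be the twist of $\Hsc$ by $c_v$. Since $c_v$ is adapted, $\Tsc_{k_v}$ is a maximal $k_v$-torus of $\Hsc_v$. The pair of roots $\pm\alpha$ is stable under the local Galois group. Hence the two root subgroups generate a $k_v$-subgroup of $\Hsc_v$, which contains $T_\alpha$ and is a form of $\mathrm{SL}_2$. Such a form is $\mathrm{SL}_1(D)$ for a quaternion algebra $D$, and
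$$H^1(k_v,\mathrm{SL}_1(D))=k_v^\times/\mathrm{Nrd}(D^\times)=1$$
because $v$ is finite \cite[\S 1.4]{PR}. So $\theta_v$ is a coboundary in $\Hsc_v$. This means that $\theta_v=s_0^{-1}\cdot{}^{c_v}s_1$ for some $s\in\Hsc(L\otimes_kk_v)$. Therefore $\rho(\theta_v)c_v=\rho(s_0)^{-1}\,c_v\,\rho(s_1)$, as required.
\end{proof}

\begin{rem}
Suppose that $G$ is connected. The construction in Proposition \ref{brauer} commutes with base change in $Z$, and the torsor $Y$ becomes trivial over $Y$. So $f^*b$ comes from $\Br(k)$ for each class $b$ used in Step 1. The proof therefore shows that every adelic point orthogonal to $\ker(f^*:\Br(Z)\to\Br(Y))$ lies in $Z(\A_k)^f$. By functoriality of the Brauer-Manin pairing, this also gives the connected case of \cite[Theorem 1.1]{CDX}.
\end{rem}

The next statement completes the proof of Theorem \ref{main}.

\begin{cor}\label{second}
For every variety $X$ over $k$, one has $X(\A_k)^{\et,\Br}\subseteq X(\A_k)^{\desc}$.
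\end{cor}

\begin{proof}
Let $(x_v)\in X(\A_k)^{\et,\Br}$, and let $f:Y\to X$ be a torsor under a linear algebraic group $G$. Then $H\backslash Y\to X$ is a torsor under the finite group $F$. So there is a $k$-torsor $P$ under $F$ such that $(x_v)$ lifts to a point $(z_v)\in Z(\A_k)^{\Br}$, where $Z=(H\backslash Y)^P$. Over $Z$ there is a tautological isomorphism between $P$ and $H\backslash Y$, which gives a $G$-equivariant morphism $Y\times_XZ\to P$. Theorem \ref{key} applies to the torsor $Y\times_XZ\to Z$. Its fibre at $z_v$ is $Y_{x_v}$, so $(x_v)\in X(\A_k)^f$.
\end{proof}

\end{document}
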